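\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\n}{\mathbf n}
\newcommand{\so}{\mathfrak{so}(\R^n)}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\title[A weighted estimate for Willmore necks]{\bf A weighted $L^2$ estimate for Willmore necks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short direct proof of the theorem of Li and Yin that the second fundamental form decays exponentially, at every rate $q<2$, along a Willmore neck with vanishing residues. Their 3-circle lemmas, compactness arguments and iteration are replaced by one elementary weighted inequality for the Cauchy--Riemann operator on a cylinder.
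\end{abstract}

\maketitle

\section{Introduction}

Solutions of a conformally invariant variational problem often converge only to a bubble tree. The components of the tree are joined by necks, that is, by long cylinders on which each unit segment carries little energy. To describe the limit, one has to know whether these small contributions add up to anything. For harmonic maps this is settled by showing that the energy decays exponentially away from the two ends of the cylinder. The usual tools are differential inequalities for the angular energy \cite{P,L-W} and the 3-circle theorem \cite{Q-T}.

For Willmore surfaces, the local theory is due to Kuwert and Sch\"atzle \cite{K-S} and to Rivi\`ere \cite{R}. If $f_k:[0,T_k]\times S^1\to\R^n$ parametrize the necks of a sequence of Willmore surfaces, the two basic questions are as follows.

\smallskip
{\it {\bf Q1:} Does the energy of $f_k$ on $[s,T_k-s]\times S^1$ tend to zero when $k\to\infty$ and then $s\to\infty$?

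{\bf Q2:} Is the same true for the oscillation of the Gauss map?}
\smallskip

When the conformal structures do not degenerate, Bernard and Rivi\`ere \cite{B-R} answered Q1, and Michelat and Rivi\`ere \cite{M-R2} answered Q2, both positively. Li and Yin \cite{L-Y} then derived the two answers from a single decay estimate. The purpose of this paper is to give a simpler proof of that estimate.

The statement involves two residues. Write $S^1=\R/2\pi\mathbb Z$, and let $f:[0,T]\times S^1\to\R^n$ be a conformal Willmore immersion with induced metric $g$, second fundamental form $A$ and mean curvature vector $H=\Delta_gf$. With indices ranging over $\{t,\theta\}$, put
\[
\omega_j=2\partial_jH+4(H\cdot A_{jk})g^{kl}\partial_lf-\abs{H}^2\partial_jf .
\]
For $c\in\R^n$ and a skew-symmetric matrix $S\in\so$, define
\begin{align*}
\tau_1(f,c)&=-\int_{\{t\}\times S^1}\omega_t\cdot c\,d\theta,\\
\tau_2(f,S)&=\int_{\{t\}\times S^1}\big(2H\cdot S\partial_tf-\omega_t\cdot Sf\big)\,d\theta .
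\end{align*}
These are the conserved quantities attached to translations and rotations \cite{R,B}. They do not depend on $t$, and they vanish if $f$ extends to a Willmore disk (see Remark \ref{rem:t}).

\begin{thm}[{Li--Yin \cite[Theorem 1.3]{L-Y}}]\label{thm:main}
Given $q\in(0,2)$ and $m\in\mathbb Z_+$, there are constants $\delta_1>0$ and $C$, depending only on $m$, $q$ and $n$, with the following property. Let $f:[0,T]\times S^1\to\R^n$ be a conformal Willmore immersion with $g=e^{-2mt+2v}(dt^2+d\theta^2)$. Suppose that
\begin{enumerate}
\item[(a)] $\tau_1(f,c)=\tau_2(f,S)=0$ for all $c\in\R^n$ and $S\in\so$;
\item[(b)] $\abs{\nabla v}<\delta_1$ on $[0,T]\times S^1$;
\item[(c)] $\tilde\delta:=\sup_{t\in[0,T-1]}\int_{[t,t+1]\times S^1}\abs{A}^2dV_g<\delta_1$.
\end{enumerate}
Then, for every $t\in[0,T-1]$,
\begin{equation}\label{eqn:decay}
\int_{[t,t+1]\times S^1}\abs{A}^2dV_g\le C\tilde\delta\left(e^{-qt}+e^{-q(T-t)}\right).
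\end{equation}
\end{thm}

\begin{rem}
Besides the Willmore equation and classical surface theory, the proof uses only the $\epsilon$-regularity theorem on a disk (Theorem \ref{thm:eps}), which is also used in \cite{L-Y}. As in \cite{L-Y}, the endpoint $q=2$ is not treated.
\end{rem}

The proof in \cite{L-Y} establishes two 3-circle inequalities, one for $H$ and one for the Gauss map $\n$. Each is obtained by contradiction, by passing to a harmonic limit and analyzing its Fourier expansion. The second holds only where $H$ is much smaller than $A$, so the two are combined by a case distinction and an iteration. The method was extended to nonzero residues by Li, Yin and Zhou \cite{L-Y-Z}, and to a general class of almost harmonic functions by Li and Qi \cite{L-Q}. For embedded surfaces in $\R^3$, Li and Yin \cite{L-Y2} obtained a single 3-circle inequality for $A$ from a biharmonic limit. These later inequalities are also proved by compactness. A different decay estimate, based on Jacobian systems, is given in \cite{M-R1}.

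Our proof takes no limits. Let $\db=\partial_t+i\partial_\theta$ and $\gamma=q/2<1$. One integration by parts shows that, in the $L^2$ norm with weight $e^{-\gamma|t-t_0|}$, the derivative $\partial_\theta W$ of any function $W$ is controlled by $\db W$, up to a term at the ends of the cylinder. We apply this to three scale-invariant functions $Y$, $Z$ and $N$, which represent $H$, $\nabla H$ and $\nabla\n$. In these norms, and up to the end terms, we find
\[
N\lesssim Y+Z,\qquad Y\lesssim Z,\qquad Z\lesssim\delta_1^{1/2}\,(Y+Z).
\]
The theorem follows by absorption. Assumption (a) is used once, to show that $Z$ has almost zero mean on each circle.

Several ideas come from earlier work. From \cite{L-Y} we take the plan of estimating $H$ before $\n$, the use of the Ruh--Vilms formula \cite{R-V}, and the observation that $\tau_2$ removes the critical Fourier mode of $H$. The mean of $Z$ is a complex form of the obstruction isolated in \cite{L-Y-Z,L-Q}, and $\int\abs Z^2$ is, apart from a factor $e^{2v}$, the weighted energy of \cite{L-Q}. Proving decay by exponential weights is a standard device, as in \cite{A,L-M}. What we add is a choice of unknowns for which that device closes directly, together with an estimate of the critical mode on a single circle.

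Section \ref{sec:poho} contains the local estimates and the use of the residues. The mean curvature is estimated in Section \ref{sec:H}, and Theorem \ref{thm:main} is proved in Section \ref{sec:A}. Section \ref{sec:Q} returns to Q1 and Q2.

\section{A Pohozaev type estimate}\label{sec:poho}

From now on, $f$ satisfies (a)--(c) with a small $\delta_1\le1$, and
\[
\ep=\delta_1^{1/2},\qquad u=-mt+v,\qquad e_1=e^{-u}\partial_tf,\qquad e_2=e^{-u}\partial_\theta f,\qquad \n=e_1\wedge e_2 .
\]
The letter $C$ and the constants in $O(\cdot)$ depend only on $m$, $q$ and $n$; in particular, they do not depend on $\ep$ or $T$. The operators $\nabla$ and $\Delta$ are those of the flat metric $dt^2+d\theta^2$, and
\[
\partial=\partial_t-i\partial_\theta,\qquad \db=\partial_t+i\partial_\theta,\qquad \db\partial=\Delta .
\]
On complex vectors, the dot product is bilinear and $\abs{\,\cdot\,}$ is the Hermitian norm. Thus $\abs{\partial w}=\abs{\db w}=\abs{\nabla w}$ for real $w$. Our three unknowns are
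\[
Y=e^{u-im\theta}H,\qquad Z=e^{u-im\theta}\partial H,\qquad N=\partial\n .
\]
They are unchanged when $f$ is translated or rescaled, and
\[
\abs Y=e^u\abs H,\qquad \abs Z=e^u\abs{\nabla H},\qquad \abs N=e^u\abs A .
\]

The aim of this section is the following consequence of (a).

\begin{thm}\label{thm:poho}
If $\delta_1$ is small, then for every $t\in[1,T-1]$,
\[
\abs{\int_{\{t\}\times S^1}Z\,d\theta}\le C\ep\int_{\{t\}\times S^1}\big(\abs Y+\abs Z\big)\,d\theta .
\]
\end{thm}

\subsection{Local estimates}

We quote $\epsilon$-regularity in the following form; see \cite[Theorem I.5]{R}, \cite[Theorem I.1]{B-R}, and also \cite[Theorem 2.10]{K-S}.

\begin{thm}\label{thm:eps}
For each $n$ and $\Lambda$ there are $\epsilon_0,C_0>0$ such that the following holds. If a conformal Willmore immersion of the unit disk $D$ into $\R^n$ has metric $e^{2u}\abs{dx}^2$ with $\abs{\nabla u}\le\Lambda$, and $\int_D\abs{\nabla\n}^2dx<\epsilon_0$, then
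\[
\sup_{D_{1/2}}\big(\abs{\nabla\n}+\abs{\nabla^2\n}\big)\le C_0\norm{\nabla\n}_{L^2(D)} .
\]
\end{thm}

\begin{lem}\label{lem:local}
If $\delta_1$ is small, then on $[1,T-1]\times S^1$ we have
\begin{equation}\label{eqn:sup}
\abs Y+\abs Z+\abs N\le C\tilde\delta^{1/2}\le C\ep
\end{equation}
and
\begin{equation}\label{eqn:system}
\abs{\db Y}\le\abs Z+\ep\abs Y,\qquad
\abs{\db Z}\le C\ep\big(\abs Y+\abs Z\big),\qquad
\abs{\db N}\le\abs Z+C\ep\abs N .
\end{equation}
\end{lem}

\begin{proof}
Write $A_{\alpha\beta}=A(e_\alpha,e_\beta)$ for $\alpha,\beta\in\{1,2\}$, sum over repeated indices, and let $\nabla^\perp$ be the normal connection. We have
\begin{equation}\label{eqn:first}
dH(e_\alpha)=\nabla^\perp_\alpha H-(H\cdot A_{\alpha\beta})e_\beta,\qquad
d\n(e_\alpha)=A_{\alpha1}\wedge e_2+e_1\wedge A_{\alpha2}.
\end{equation}
Differentiating again and using the Codazzi equation $(\nabla^\perp_\alpha A)_{\alpha\beta}=\nabla^\perp_\beta H$ gives
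\begin{align*}
\Delta_gH&=\Delta^\perp H-(H\cdot A_{\alpha\beta})A_{\alpha\beta}-\big(2\nabla^\perp_\alpha H\cdot A_{\alpha\beta}+H\cdot\nabla^\perp_\beta H\big)e_\beta,\\
\Delta_g\n&=\nabla_1^\perp H\wedge e_2+e_1\wedge\nabla_2^\perp H+O(\abs A^2).
\end{align*}
The second line is the Ruh--Vilms formula \cite{R-V}. In the first line we insert the Willmore equation
\[
\Delta^\perp H=\tfrac12\abs H^2H-(H\cdot A_{\alpha\beta})A_{\alpha\beta}.
\]
We multiply the two lines by $e^{3u}$ and $e^{2u}$ respectively. Since $dH-\nabla^\perp H=O(\abs A^2)$ by \eqref{eqn:first}, we obtain
\begin{equation}\label{eqn:second}
e^u\abs{\Delta H}\le C\big(\abs N\abs Z+\abs N^2\abs Y\big),\qquad
\big|\abs{\Delta\n}-\abs Z\big|\le C\abs N^2 .
\end{equation}

Apply Theorem \ref{thm:eps} on disks of radius $1/2$, where $\abs{\nabla u}\le m+1$ and the energy is at most $\tilde\delta$. It gives $\abs N+\abs{\Delta\n}\le C\tilde\delta^{1/2}$. Together with $\abs Y\le\sqrt2\abs N$ and \eqref{eqn:second}, this proves \eqref{eqn:sup}.

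Finally, $\db(u-im\theta)=\db v$, so that
\[
\db Y=(\db v)Y+e^{u-im\theta}\db H,\qquad \db Z=(\db v)Z+e^{u-im\theta}\Delta H,\qquad \db N=\Delta\n .
\]
Now \eqref{eqn:system} follows from $\abs{\db v}\le\ep$, \eqref{eqn:sup} and \eqref{eqn:second}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poho}}

Fix $t$. Everything below takes place on the circle $\{t\}\times S^1$. Rescaling $f$ preserves (a)--(c). So does a translation by $p\in\R^n$, because it changes $\tau_2(f,S)$ by $\tau_1(f,Sp)=0$. We may therefore assume that $u(t,0)=0$ and $\int f\,d\theta=0$. By (b) and \eqref{eqn:sup},
\[
e^u=1+O(\ep),\qquad f=O(1),\qquad A=O(\ep),\qquad \omega_t=2\partial_tH+O(\ep\abs H).
\]

Consider the complex tangent vector $\xi=e^{-im\theta}(e_1+ie_2)$. From
\[
\partial_\theta e_1=(\partial_tu)\,e_2+e^uA_{21},\qquad \partial_\theta e_2=-(\partial_tu)\,e_1+e^uA_{22}
\]
and $m+\partial_tu=\partial_tv$, we get
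\[
\partial_\theta\xi=-i(\partial_tv)\,\xi+O(\abs A)=O(\ep).
\]
Hence the constant vector $c=\xi(t,0)$ satisfies $c=\xi+O(\ep)$ on the whole circle. It follows that
\[
c\cdot\partial_tf=e^{-im\theta}+O(\ep),\qquad c\cdot\partial_\theta f=ie^{-im\theta}+O(\ep).
\]
Since $f$ and $e^{-im\theta}$ have zero mean, the last relation integrates to
\[
c\cdot f=-\tfrac1m e^{-im\theta}+O(\ep).
\]
Moreover, $\xi\cdot H=0$, and $\xi\cdot\partial_tH=O(\ep\abs H)$ by \eqref{eqn:first}. Therefore
\[
\abs{c\cdot H}+\abs{c\cdot\omega_t}\le C\ep\big(\abs H+\abs{\nabla H}\big).
\]

For $b\in\R^n$, let $Sx=(c\cdot x)b-(b\cdot x)c$. The real and imaginary parts of $S$ belong to $\so$, so $\tau_2(f,S)=0$. As $b$ is arbitrary, this says that
\[
\int\big(2(c\cdot\partial_tf)H-(c\cdot f)\omega_t\big)\,d\theta=\int\big(2(c\cdot H)\partial_tf-(c\cdot\omega_t)f\big)\,d\theta .
\]
Put $E=\ep\int(\abs Y+\abs Z)\,d\theta$. By the estimates above, the right-hand side is $O(E)$, and the left-hand side equals
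\[
\frac2m\int e^{-im\theta}(mH+\partial_tH)\,d\theta+O(E)
=\frac2m\int e^{-im\theta}\partial H\,d\theta+O(E)
=\frac2m\int Z\,d\theta+O(E).
\]
The first equality here is an integration by parts in $\theta$. Thus $\int Z\,d\theta=O(E)$. \qed

\begin{rem}\label{rem:t}
We recall why the residues do not depend on $t$. The Willmore equation is equivalent to $\sum_j\partial_j\omega_j=0$ (see \cite{R}), which settles $\tau_1$. For $\tau_2$, it gives
\[
\sum_j\partial_j\big(2H\cdot S\partial_jf-\omega_j\cdot Sf\big)=2H\cdot S\Delta f+\sum_j(2\partial_jH-\omega_j)\cdot S\partial_jf .
\]
Both terms vanish. Indeed, $S$ is skew, $\Delta f=e^{2u}H$, and $2\partial_jH-\omega_j=\sum_kb_{jk}\partial_kf$ with $(b_{jk})$ symmetric. On a disk, the same identities and the divergence theorem show that the residues are zero.
\end{rem}

\section{Weighted estimate for the Willmore energy}\label{sec:H}

Let $\gamma=q/2\in(0,1)$ and fix $t_0\in[2,T-3]$. On $[1,T-1]$ define
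\[
\rho(t)=e^{-\gamma|t-t_0|},\qquad \chi(t)=\min\{1,\ t-1,\ T-1-t\},\qquad \varphi=\chi\rho .
\]
We write $\norm{\,\cdot\,}$ for the $L^2$ norm on $[1,T-1]\times S^1$ with respect to $dt\,d\theta$, and we set
\[
B=\tilde\delta^{1/2}\left(e^{-\gamma t_0}+e^{-\gamma(T-t_0)}\right).
\]
In this section we prove

\begin{thm}\label{thm:H}
If $\delta_1$ is small, depending on $m$, $q$ and $n$, then $\norm{\varphi Y}+\norm{\varphi Z}\le CB$.
\end{thm}

\subsection{Functions on a cylinder}

The next lemma takes the place of the 3-circle theorem. We shall repeatedly use Wirtinger's inequality: $\norm{w}_{L^2(S^1)}\le\norm{\partial_\theta w}_{L^2(S^1)}$ when $w$ has zero mean.

\begin{lem}\label{lem:weight}
Every smooth map $W:[1,T-1]\times S^1\to\C^d$ satisfies
\[
(1-\gamma)\norm{\varphi\,\partial_\theta W}\le\norm{\varphi\,\db W}+\norm{\chi'\rho\,W}.
\]
\end{lem}

\begin{proof}
Subtract from $W$ its mean over each circle. This operation commutes with $\db$, leaves $\partial_\theta W$ unchanged and does not increase $L^2$ norms on circles. So we may assume that $W$ has zero mean on each circle.

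Let $V=\varphi W=\sum_{k\ne0}V_k(t)e^{ik\theta}$. Since $V_k$ vanishes at both endpoints,
\[
\int\abs{V_k'-kV_k}^2dt=\int\big(\abs{V_k'}^2+k^2\abs{V_k}^2\big)\,dt .
\]
Summing over $k$ gives $\norm{\partial_\theta V}\le\norm{\db V}$. Now $\db V=\varphi\,\db W+\chi'\rho\,W+(\rho'/\rho)V$ and $\abs{\rho'/\rho}\le\gamma$, whence
\[
\norm{\partial_\theta V}\le\norm{\varphi\,\db W}+\norm{\chi'\rho\,W}+\gamma\norm V .
\]
Wirtinger's inequality $\norm V\le\norm{\partial_\theta V}$ finishes the proof.
\end{proof}

The function $\chi'$ is supported in $[1,2]\cup[T-2,T-1]$. By \eqref{eqn:sup}, $\norm{\chi'\rho\,W}\le CB$ for each of $W=Y,Z,N$. For these three functions, Lemma \ref{lem:weight} therefore gives
\begin{equation}\label{eqn:key}
\norm{\varphi\,\partial_\theta W}\le C\big(\norm{\varphi\,\db W}+B\big).
\end{equation}

\subsection{Proof of Theorem \ref{thm:H}}

We have
\[
\partial_\theta Y=e^{-im\theta}\big(\partial_\theta(e^uH)-im\,e^uH\big).
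\]
Because $e^uH$ is real, $\abs{\partial_\theta Y}\ge m\abs Y$ at every point. By \eqref{eqn:key} and \eqref{eqn:system},
\[
\norm{\varphi Y}\le C\big(\norm{\varphi Z}+\ep\norm{\varphi Y}+B\big).
\]
For small $\ep$, this implies
\begin{equation}\label{eqn:Y}
\norm{\varphi Y}\le C\big(\norm{\varphi Z}+B\big).
\end{equation}

Next, Wirtinger's inequality and Theorem \ref{thm:poho}, applied on each circle, give
\[
\norm{\varphi Z}\le\norm{\varphi\,\partial_\theta Z}+C\ep\big(\norm{\varphi Y}+\norm{\varphi Z}\big).
\]
Using \eqref{eqn:key} and \eqref{eqn:system}, and then \eqref{eqn:Y}, we find
\[
\norm{\varphi Z}\le C\ep\big(\norm{\varphi Y}+\norm{\varphi Z}\big)+CB\le C\ep\norm{\varphi Z}+CB .
\]
For small $\ep$ we conclude that $\norm{\varphi Z}\le CB$. Then \eqref{eqn:Y} gives $\norm{\varphi Y}\le CB$. \qed

\section{Weighted estimate for the second fundamental form}\label{sec:A}

We now prove Theorem \ref{thm:main}. If $t<2$ or $t>T-3$, then $e^{-qt}+e^{-q(T-t)}\ge e^{-6}$, and \eqref{eqn:decay} follows from the definition of $\tilde\delta$. So let $t=t_0\in[2,T-3]$, and keep the notation of Section \ref{sec:H}.

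By \eqref{eqn:first}, $\abs{\partial_\theta\n}^2=e^{2u}\big(\abs{A_{12}}^2+\abs{A_{22}}^2\big)$. Since $A_{11}=H-A_{22}$, we obtain
\[
\abs N^2=e^{2u}\big(\abs{A_{11}}^2+2\abs{A_{12}}^2+\abs{A_{22}}^2\big)\le3\abs{\partial_\theta\n}^2+2\abs Y^2 .
\]
(This plays the role of \cite[Lemma 4.2]{L-Y}.) The function $\partial_\theta\n$ has zero mean on each circle, and $\partial_\theta^2\n$ is the imaginary part of $-\partial_\theta N$. Hence $\norm{\varphi\,\partial_\theta\n}\le\norm{\varphi\,\partial_\theta N}$ by Wirtinger's inequality. With \eqref{eqn:key} and \eqref{eqn:system}, this gives
\[
\norm{\varphi N}\le2\norm{\varphi\,\partial_\theta N}+2\norm{\varphi Y}
\le C\big(\ep\norm{\varphi N}+\norm{\varphi Z}+\norm{\varphi Y}+B\big).
\]
For small $\ep$, Theorem \ref{thm:H} then yields $\norm{\varphi N}\le CB$.

Finally, $\varphi\ge e^{-1}$ on $[t_0,t_0+1]$ and $\abs A^2dV_g=\abs N^2dt\,d\theta$. Therefore
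\[
\int_{[t_0,t_0+1]\times S^1}\abs A^2dV_g\le e^2\norm{\varphi N}^2\le CB^2\le C\tilde\delta\left(e^{-qt_0}+e^{-q(T-t_0)}\right).
\]
All smallness conditions on $\ep=\delta_1^{1/2}$ involved only $m$, $q$ and $n$. This proves Theorem \ref{thm:main}. \qed

\section{Energy and oscillation on the neck}\label{sec:Q}

We record the consequence of Theorem \ref{thm:main} that answers Q1 and Q2 for necks satisfying (a)--(c). For the fact that the necks of a sequence with bounded energy, bounded genus and nondegenerating conformal structures are of this kind, see \cite[Section 5]{L-Y}.

\begin{cor}
Under the assumptions of Theorem \ref{thm:main}, for $1\le s\le T/2$,
\[
\int_{[s,T-s]\times S^1}\abs A^2dV_g\le C\tilde\delta\,e^{-qs},\qquad
\operatorname*{osc}_{[s,T-s]\times S^1}\n\le C\tilde\delta^{1/2}e^{-qs/2}.
\]
\end{cor}

\begin{proof}
By \eqref{eqn:decay} and Theorem \ref{thm:eps} on disks of radius $1/2$,
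\[
\abs{\nabla\n}(t,\theta)\le C\tilde\delta^{1/2}\left(e^{-qt/2}+e^{-q(T-t)/2}\right)\qquad\text{for }1\le t\le T-1 .
\]
Integrating the square of this bound gives the first inequality. For the second, integrate the bound along a segment $\theta=\text{const}$ and an arc $t=\text{const}$ joining two given points.
\end{proof}

\end{document}
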